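\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{corx}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
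\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Comod}{\mathrm{Comod}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LM}{\widehat{\Mod}_A}
\newcommand{\wComod}{\widehat{\Comod}_{\Psi}}
\newcommand{\tComod}{\Comod_{\Psi}^{I\text{-}\mathrm{tors}}}
\newcommand{\Dtors}{\D^{I\text{-}\mathrm{tors}}}
\newcommand{\Dcmpl}{\D^{I\text{-}\mathrm{cmpl}}}

\title{Tilting for complete comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a flat Hopf algebroid and a weakly proregular invariant ideal, we construct an abelian category of complete comodules whose unbounded derived category is the category of derived complete complexes. Local duality thereby becomes a derived equivalence between torsion and complete comodules, and weak proregularity is necessary for this. For Adams Hopf algebroids our category agrees with that of $L$-complete comodules exactly when the latter is abelian. For Morava $E$-theory this happens only at height one.
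\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Local duality identifies the complexes of $A$-modules that are torsion with respect to an ideal $I\subseteq A$ with those that are complete. If $I$ is weakly proregular, as is every ideal in a Noetherian ring, then both sides are derived categories of abelian categories: the $I$-torsion modules on one side, and the category $\LM$ of $L$-complete modules of Greenlees and May \cite{gm} on the other. Local duality is thus a tilting equivalence.

Barthel, Heard, and Valenzuela \cite{bhv} studied this picture for comodules over a Hopf algebroid $(A,\Psi)$, that is, for quasi-coherent sheaves on the stack it presents. They established the torsion half for Adams Hopf algebroids and ideals generated by a regular sequence, and the complete half for $\Psi=A$ \cite[Thm.~3.7]{bhv}. For general $\Psi$ they left the complete half open, and noted that even a candidate for the derived category was missing \cite[Introduction and Rem.~3.9]{bhv}. There are two obstacles. The homology of a complete complex of comodules need not be complete \cite[Sec.~2.3]{bhv}, and the completed extended comodule functor $L_0(\Psi\boxtimes-)$ need not be exact.

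In this paper we solve the problem for all flat Hopf algebroids. Call an object $X$ of the category $\Dcmpl(\Psi)$ of complete complexes \emph{connective} if the derived completion of its underlying complex of $A$-modules is connective. This defines a $t$-structure, and we write $\wComod$ for its heart. It is a locally presentable abelian category, equal to $\LM$ when $\Psi=A$.

\begin{thmx}[Theorems \ref{thm:torsion} and \ref{thm:main}]\label{thm:a}
Let $(A,\Psi)$ be a flat Hopf algebroid and $I\subseteq A$ a finitely generated invariant ideal.
\begin{enumerate}
\item If $I$ is weakly proregular, then there is a canonical equivalence $\D(\wComod)\simeq\Dcmpl(\Psi)$.
\item The canonical functor $\D(\tComod)\to\Dtors(\Psi)$ is an equivalence if and only if $I$ is weakly proregular.
\end{enumerate}
\end{thmx}

All derived categories here are the usual unbounded ones. No Adams, Noetherian, or cohomological dimension hypothesis is imposed.

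\begin{corx}
If $I$ is weakly proregular, then local homology and local cohomology induce mutually inverse equivalences
\[
\Lambda_\Psi\colon \D(\tComod)\ \rightleftarrows\ \D(\wComod) :\! \Gamma_\Psi .
\]
\end{corx}

The complete side also has an elementary description. Say that an $I$-adically complete module $M$ is \emph{uniformly tame} if the tower $\{\Tor_s^A(A/I^k,M)\}_k$ is pro-zero for every $s>0$. Completions of flat modules and modules killed by a power of $I$ are examples. A uniformly tame comodule is a complete comodule in the sense of Devinatz \cite{dev} whose underlying module is uniformly tame.

\begin{thmx}[Theorem \ref{thm:main}]\label{thm:b}
Suppose that $I$ is weakly proregular and generated by $n$ elements. The uniformly tame comodules form a full subcategory of $\wComod$, and every object of $\wComod$ has a resolution of length at most $n$ by them. The category $\Dcmpl(\Psi)$ is obtained from complexes of uniformly tame comodules by inverting the quasi-isomorphisms of underlying complexes.
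\end{thmx}

For Morava $E$-theory one may use pro-free Morava modules instead (Corollary \ref{cor:morava}). We also show that local homology is the left derived functor of completion once it takes values in $\wComod$ (Corollary \ref{cor:gm}).

One would like to have Theorem \ref{thm:a} for the category $\cL$ of $L$-complete comodules \cite{baker}, the coalgebras over $L_0(\Psi\boxtimes-)$ in $\LM$. There is a comparison functor $U\colon\wComod\to\cL$. For Adams Hopf algebroids, the $L$-complete version turns out to be true whenever it makes sense.

\begin{thmx}[Theorems \ref{thm:abelian} and \ref{thm:morava}]\label{thm:c}
Let $I$ be weakly proregular.
\begin{enumerate}
\item If $(A,\Psi)$ is Adams, then $U$ is an equivalence if and only if $\cL$ is abelian.
\item For Morava $E$-theory of height $h$ and the maximal ideal of $E_0$, the category $\cL$ is abelian if and only if $h=1$.
\end{enumerate}
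\end{thmx}

We do not know whether the Adams hypothesis can be removed from Theorem \ref{thm:c}(1).

Several earlier results are close to ours. For $\Psi=A$, Theorem \ref{thm:a} is known. Positselski proved both equivalences in \cite{pmgm}, following work of Porta, Shaul, and Yekutieli \cite{psy}, and proved the converse in (2) in \cite[Thm.~4.1]{prem}. Our proof of (2) is an equivariant form of that circle of ideas.

Beyond the affine case, the closest result we know is Positselski's \cite{pformal}. For a Noetherian formal scheme that is semi-separated or of finite Krull dimension, it identifies the derived category of torsion sheaves with that of an exact category of contraherent cosheaves. Our category is a different one and is abelian, and our setting allows stacks and non-Noetherian rings. Theorem \ref{thm:formal} covers semi-separated Noetherian formal schemes; we do not treat the others.

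Finally, Barthel and Heard \cite[Sec.~2.2]{bh} state that $\cL$ is not abelian in general, on the grounds, going back to Baker \cite{baker}, that the module kernel of a morphism need not be a comodule. That phenomenon alone does not decide the question (Remark \ref{rem:gm}), so we give an explicit counterexample.

The main step in the paper is Proposition \ref{prop:resolve}, which produces enough uniformly tame comodules. They cannot in general be obtained by completing ordinary comodules. We build them from a finite part of the cobar tower, and the error term is harmless because derived completion has finite amplitude. The passage to derived categories adapts Beilinson's realization functor \cite{bei} and the weight Postnikov towers of Bondarko \cite{bon}.

\subsection*{Conventions}
Throughout, $(A,\Psi)$ is a flat Hopf algebroid and $I=(x_1,\dots,x_n)$ is an invariant ideal, so that $I\Psi=\Psi I$. As in \cite{bhv}, $\boxtimes$ and $\otimes$ denote the underived and derived tensor products over $A$. Gradings are homological, and $X/Y$ is the cofiber of a given map $Y\to X$. For an abelian or idempotent complete exact category $\mathcal{A}$, we write $\D(\mathcal{A})$ for the $\infty$-categorical localization of $\Ch(\mathcal{A})$ at the quasi-isomorphisms. It is stable, its cofiber sequences come from termwise split exact sequences, and its homotopy category is the classical derived category. We put $\D(\Psi)=\D(\Comod_\Psi)$.

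\section{Torsion comodules}\label{sec:torsion}

In this section we set up local duality in $\D(\Psi)$ without using a tensor product, and prove Theorem \ref{thm:a}(2).

\subsection{Recollections on modules}\label{sec:modules}
The following facts are standard; see \cite{dg,pmgm} and \cite[Tag 091N]{stacks}. Let $K_k$ be the Koszul complex on $x_1^k,\dots,x_n^k$, and let $\check C=\bigotimes_i(A\to A[x_i^{-1}])$, placed in degrees $[-n,0]$.

A complex $N\in\D(A)$ is \emph{torsion} if its homology is $I$-power torsion. It is \emph{local} if one, and hence each, of $K_1\otimes N$, $A/I\otimes N$, and $\mathbf{R}\!\Hom_A(A/I,N)$ vanishes. It is \emph{complete} if it is right orthogonal to the local complexes. Torsion and completion are given by
\[
\Gamma N=\check C\otimes N,\qquad \Lambda N=\mathbf{R}\!\Hom_A(\check C,N)\simeq\lim\nolimits_k K_k\otimes N .
\]
These functors have amplitude $[-n,0]$ and $[0,n]$, respectively. The cofibers of $\Gamma N\to N$ and $N\to\Lambda N$ are local.

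A complex is complete if and only if its homology modules are. Thus $\cC_A=\Dcmpl(A)$ inherits a $t$-structure. We write $\LM$ for its heart and $L_s=H_s\Lambda$. A complete complex $N$ is connective if and only if $A/I\otimes N$ is.

The ideal $I$ is \emph{weakly proregular} if the towers $\{H_sK_k\}_k$ are pro-zero for $s>0$. This holds if and only if $\Gamma J$ is concentrated in degree $0$ for every injective module $J$ \cite[Thm.~3.2]{sch}. In this case the towers $\{K_k\}$ and $\{A/I^k\}$ are pro-isomorphic in $\D(A)$, and the $L_s$ are the left derived functors of $I$-adic completion.

\subsection{Local duality for comodules}
The forgetful functor $\epsilon_*$ and the extended comodule functor $\rho=\Psi\boxtimes-$ are exact. They induce an adjunction $\epsilon_*\colon\D(\Psi)\rightleftarrows\D(A):\!\rho$ in which $\epsilon_*$ is conservative. Since $\Psi$ is flat on both sides and $I$ is invariant, there are equivalences
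\begin{equation}\label{eq:bc}
A/I^k\otimes(\Psi\boxtimes N)\simeq\Psi\boxtimes(A/I^k\otimes N),
\end{equation}
natural in $k$ and $N$. Hence $\epsilon_*\rho$ preserves local complexes. It also preserves torsion complexes, so it commutes with $\Gamma$. Flatness and invariance also imply that the $I$-power torsion $T_IM$ of a comodule $M$ is a subcomodule.

Call $X\in\D(\Psi)$ \emph{torsion} or \emph{local} if $\epsilon_*X$ is so, and \emph{complete} if it is right orthogonal to the local objects. This defines $\Dtors(\Psi)$ and $\Dcmpl(\Psi)$.

\begin{prop}\label{prop:duality}
The local objects form the right orthogonal of $\Dtors(\Psi)$. The inclusion of $\Dtors(\Psi)$ has a right adjoint $\Gamma_\Psi$ with $\epsilon_*\Gamma_\Psi\simeq\Gamma\epsilon_*$. The inclusion of $\Dcmpl(\Psi)$ has a left adjoint $\Lambda_\Psi$ whose unit has local cofiber. These functors restrict to inverse equivalences $\Dtors(\Psi)\simeq\Dcmpl(\Psi)$.
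\end{prop}

\begin{proof}
Let $q$ be the quotient functor of $\Comod_\Psi$ by the torsion comodules, with right adjoint $s$. Given $X$, choose a K-injective resolution $qX\to J$ with injective terms \cite[Tag 079P]{stacks}. Then $X\to sJ$ has torsion fiber, and $sJ$ is right orthogonal to all torsion complexes.

Each term $M$ of $sJ$ is an injective comodule with $T_IM=0$. It is therefore a retract of $\rho Q$, where $Q$ is the injective hull of $\epsilon_*M$. Since $Q$ is injective and has no $I$-torsion, it is local, and hence so is $M$. Thus $K_1\boxtimes M$ is exact for every term $M$, and $sJ$ is local because $K_1$ is bounded. As an object that is both torsion and local vanishes, the first two assertions follow.

The local objects are the kernel of the colimit-preserving functor $K_1\otimes\epsilon_*(-)$. They therefore form a presentable localizing subcategory, which gives $\Lambda_\Psi$. Both $\Gamma_\Psi$ and $\Lambda_\Psi$ annihilate local objects, so $\Gamma_\Psi\Lambda_\Psi\simeq\Gamma_\Psi$ and $\Lambda_\Psi\Gamma_\Psi\simeq\Lambda_\Psi$.
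\end{proof}

\begin{thm}\label{thm:torsion}
The functor $i\colon\D(\tComod)\to\Dtors(\Psi)$ is an equivalence if and only if $I$ is weakly proregular.
\end{thm}

\begin{proof}
Suppose that $I$ is weakly proregular. An injective comodule is a retract of $\rho J$ for an injective module $J$, and $\Gamma\epsilon_*\rho J\simeq\Psi\boxtimes\Gamma J$ is concentrated in degree $0$. Hence $T_IX\to\check C\boxtimes X$ is a quasi-isomorphism for every complex $X$ of injective comodules. The right adjoint $\mathbf{R}T_I$ of $i$ is computed on K-injective complexes with injective terms. So the counit $i\mathbf{R}T_IX\to X$ has underlying map $\Gamma\epsilon_*X\to\epsilon_*X$, and is an equivalence for torsion $X$. Since $i$ is conservative, the unit is an equivalence too.

Conversely, suppose that $i$ is fully faithful. Let $J$ be an injective module and $Q=T_IJ$. Then $\rho Q$ is injective in $\tComod$, so
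\[
\Ext_A^s(A/I,Q)\cong\Ext^s_\Psi(A/I,\rho Q)=0\qquad(s>0).
\]
It follows that $\mathbf{R}\!\Hom_A(A/I,J/Q)=0$. Therefore $\Gamma J\simeq Q$ is concentrated in degree $0$.
\end{proof}

\begin{rem}
Suppose that $(A,\Psi)$ is Adams and $I$ is weakly proregular. Then $\Dtors(\Psi)$ is the localizing tensor ideal generated by $A/I$, which is the definition used in \cite{bhv}. One inclusion is clear. For the other, Theorem \ref{thm:torsion} represents a torsion object by a complex of torsion comodules. Such a complex is built by extensions and a filtered union from complexes $Y$ killed by $I$, and each $Y$ is a retract of $A/I\otimes Y$. As in \cite{bhv}, the equivalence of Proposition \ref{prop:duality} is then symmetric monoidal for the tensor products induced from $\D(\Psi)$.
\end{rem}

\section{The complete $t$-structure}\label{sec:t}

We now construct $\wComod$ and a functor from its derived category to $\Dcmpl(\Psi)$. Neither construction requires weak proregularity.

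\subsection{The heart}
Put $\cC=\Dcmpl(\Psi)$ and $u=\Lambda\epsilon_*\colon\cC\to\cC_A$. As $\epsilon_*$ preserves local objects, $\rho$ preserves complete ones and restricts to a right adjoint of $u$. The subcategory
\[
\cC_{\ge0}=\{X\in\cC\mid uX\in\D(A)_{\ge0}\}
\]
is presentable and closed under colimits and extensions. By \cite[Prop.~1.4.4.11]{ha} it is the connective part of an accessible $t$-structure.

\begin{defn}
We write $\cH=\wComod$ for the heart of this $t$-structure and $\pi_s\colon\cC\to\cH$ for its homotopy objects.
\end{defn}

Connectivity can be tested on $A/I\otimes\epsilon_*X$, which is a flat-local condition. So $\cH$ depends only on the stack presented by $(A,\Psi)$ and the closed substack defined by $I$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The functor $u$ is conservative, $u\rho\simeq\Lambda(\Psi\boxtimes-)$, and $\rho$ is $t$-exact.
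\item $u(\cC_{\le0})\subseteq\Lambda(\D(A)_{\le0})\subseteq\D(A)_{\le n}$.
\item If $uX\in\D(A)_{\le-n}$, then $X\in\cC_{\le0}$.
\item Every $W\in\cC$ admits a map $W'\to W$ with $uW'\in\Lambda(\D(A)_{\le0})$ and $W/W'\in\cC_{\ge1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $uX=0$, then $X$ is both local and complete, hence zero. The functor $\rho$ is left $t$-exact because $u$ is right $t$-exact. It is right $t$-exact because $\Lambda(\Psi\boxtimes-)$ is.

(2) Since $u\Lambda_\Psi\simeq\Lambda\epsilon_*$, the functor $\Lambda_\Psi$ is right $t$-exact for the standard $t$-structure on $\D(\Psi)$. By adjunction, $\cC_{\le0}\subseteq\D(\Psi)_{\le0}$.

(3) Let $W\in\cC_{\ge1}$. We have $\epsilon_*\Gamma_\Psi\simeq\Gamma u$ on $\cC$, so $\Gamma_\Psi W\in\D(\Psi)_{\ge1-n}$ and $\Gamma_\Psi X\in\D(\Psi)_{\le-n}$. Every map $W\to X$ is therefore null by Proposition \ref{prop:duality}.

(4) Represent $W$ by a complex of comodules and apply $\Lambda_\Psi$ to the subcomplex of terms in degrees $\le0$.
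\end{proof}

By (1) and (2), $\bigcap_m\cC_{\ge m}=0=\bigcap_m\cC_{\le m}$. In particular, the functors $\pi_s$ detect equivalences.

On hearts we obtain an adjunction $H_0u\colon\cH\rightleftarrows\LM:\!\rho$ with comonad $T=L_0(\Psi\boxtimes-)$. Its coalgebras are the \emph{$L$-complete comodules}. We write $\cL$ for their category and $U\colon\cH\to\cL$ for the comparison functor. Cokernels in $\cL$ are computed on underlying modules, and $U$ preserves cokernels. Moreover, $UX=0$ implies $X\in\cC_{\ge1}$ and hence $X=0$.

\subsection{Realization}
We use the following form of Beilinson's construction \cite{bei}; see \cite[Thm.~4.7 and Sec.~5]{ari}. For a stable $\infty$-category with sequential limits and a $t$-structure with heart $\cH$, the assignment $G\mapsto(\Sigma^{-m}(G_m/G_{m-1}))_m$ is an equivalence from the $\infty$-category of diagrams
\[
\cdots\to G_{m-1}\to G_m\to\cdots,\qquad \lim\nolimits_mG_m=0,\quad G_m/G_{m-1}\in\Sigma^m\cH,
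\]
to $\Ch(\cH)$. If $X\in\Ch(\cH)$ corresponds to $G$, we put $RX=\colim_mG_m\in\cC$.

\begin{lem}\label{lem:real}
There are natural isomorphisms $\pi_sRX\cong H_sX$, and $R$ induces a conservative exact functor $\D(\cH)\to\cC$. If every $uX_m$ is concentrated in degree $0$, then $H_s(uRX)$ is naturally the $s$-th homology of the complex of modules $(uX_m)_m$.
\end{lem}

\begin{proof}
We have $G_l\simeq\lim_jG_l/G_j\in\cC_{\le l}$ and $RX/G_m\simeq\colim_jG_j/G_m\in\cC_{\ge m+1}$. By Lemma \ref{lem:basic}(2), for $l\ll s\ll m$ the maps $RX\leftarrow G_m\to G_m/G_l$ induce isomorphisms on both $\pi_s$ and $H_su$. Both formulas thus follow from the spectral sequence of a finite filtration. In particular, $R$ inverts exactly the quasi-isomorphisms. It sends short exact sequences of complexes to cofiber sequences, since this can be checked on the graded pieces of complete filtrations.
\end{proof}

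\subsection{Admissible classes}
The next definition isolates what we need from uniformly tame modules.

\begin{defn}
A full subcategory $\cF_A\subseteq\cC_A$ is \emph{admissible} if
\begin{enumerate}[(F1)]
\item it is closed under extensions, retracts, $\Sigma^{-1}$, and $u\rho$;
\item $\Lambda(\D(A)_{\le-n})\subseteq\cF_A\subseteq\D(A)_{\le0}$;
\item it contains $\Lambda P$ for every free module $P$.
\end{enumerate}
We then put $\cE_A=\cF_A\cap\LM$, $\cF=u^{-1}(\cF_A)$, and $\cE=\cF\cap\cC_{\ge0}=u^{-1}(\cE_A)$.
\end{defn}

\begin{exmp}\label{ex:tame}
Suppose that $I$ is weakly proregular. Let $\cF_A$ consist of those $N$ for which $\{H_s(A/I^k\otimes N)\}_k$ is pro-zero for all $s>0$. Condition (F1) follows from \eqref{eq:bc}, and (F3) is clear. Replacing $\{A/I^k\}$ by $\{K_k\}$ gives the first inclusion in (F2), and the Milnor sequence for $N\simeq\lim_kA/I^k\otimes N$ gives the second.

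The Milnor sequence also shows that the modules in $\cE_A$ are $I$-adically complete, so they are exactly the uniformly tame ones. For these, $TM$ is the $I$-adic completion of $\Psi\boxtimes M$. Thus an $L$-complete comodule structure on $M$ is the same as a complete comodule structure. Any module killed by $I$ lies in $\cE_A$, as the transition maps on its higher Koszul homology vanish.
\end{exmp}

\begin{exmp}\label{ex:regular}
Suppose that $x_1,\dots,x_n$ is a regular sequence. Then the class of $N$ with $A/I\otimes N\in\D(A)_{\le0}$ is admissible for the same reasons, because each $K_k$ is a finite extension of copies of $K_1\simeq A/I$. If $A$ is complete regular local with maximal ideal $I$, then $\cE_A$ consists of the pro-free modules \cite[Thm.~A.9]{hs}.
\end{exmp}

\begin{exmp}\label{ex:weak}
For any $I$, the class of $N$ with $\Lambda(\Psi^{\boxtimes j}\boxtimes N)\in\D(A)_{\le0}$ for all $j\ge0$ satisfies (F1) and (F2). It is admissible if $L_s(\Psi^{\boxtimes j}\boxtimes P)=0$ for all $s>0$, $j\ge0$, and free modules $P$.
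\end{exmp}

\section{Resolutions and tilting}\label{sec:tilting}

The goal of this section is the following theorem. Applied to Example \ref{ex:tame}, it gives Theorem \ref{thm:a}(1) and Theorem \ref{thm:b}. Together with Section \ref{sec:torsion}, it also gives the Corollary of the introduction.

\begin{thm}\label{thm:main}
Let $\cF_A$ be admissible.
\begin{enumerate}
\item The category $\cE$ is contained in $\cH$ and closed under extensions, retracts, and kernels of epimorphisms. Every object of $\cH$ has a resolution of length at most $n$ by objects of $\cE$.
\item The functor $U$ identifies $\cE$ with the category of $L$-complete comodules whose underlying module lies in $\cE_A$. A complex in the exact category $\cE$ is acyclic if and only if its underlying complex of modules is.
\item The functors $\D(\cE)\to\D(\cH)\xrightarrow{R}\Dcmpl(\Psi)$ are equivalences.
\end{enumerate}
\end{thm}

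\subsection{Resolutions}
Let $SX=\fib(X\to\rho uX)$. This gives the cobar tower
\[
\cdots\to S^2X\to SX\to X,\qquad S^jX/S^{j+1}X\simeq\rho uS^jX .
\]
The unit $X\to\rho uX$ acquires a retraction after applying $u$, so $\Sigma uSX$ is a retract of $u\rho uX$. By (F1) we obtain
\begin{equation}\label{eq:S}
\rho(\cF_A)\subseteq\cF,\qquad S(\cF)\subseteq\Sigma^{-1}\cF .
\end{equation}

\begin{lem}\label{lem:bounds}
There are inclusions $\cC_{\le-n}\subseteq\cF\subseteq\cC_{\le0}$.
\end{lem}

\begin{proof}
The first follows from Lemma \ref{lem:basic}(2) and (F2). If $X\in\cF$, then $uS^jX\in\D(A)_{\le-j}$ by \eqref{eq:S} and (F2). Hence all $\rho uS^jX$ lie in $\cC_{\le0}$, and so does $S^nX$ by Lemma \ref{lem:basic}(3). But $X$ is a finite extension of these objects.
\end{proof}

Call $W\in\cC$ \emph{resolvable} if there is a map $F\to W$ with $F\in\cF$ and $W/F\in\cC_{\ge1}$. By composing, respectively pulling back, such maps we obtain two rules:
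\begin{enumerate}[(R1)]
\item If $W'$ is resolvable and $W'\to W$ has cofiber in $\cC_{\ge1}$, then $W$ is resolvable.
\item If $W''$ is resolvable and $W\to W''$ has fiber in $\cF$, then $W$ is resolvable.
\end{enumerate}

\begin{lem}\label{lem:key}
Let $\rho N\to W\to W''$ be a fiber sequence with $N\in\cC_A$. If $W''$ is resolvable, then so is $W$.
\end{lem}

\begin{proof}
Pulling back and using (R1), we may assume that $W''=F\in\cF$. The boundary map $F\to\rho\Sigma N$ is adjoint to a map $uF\to\Sigma N$. If $Q$ denotes the fiber of the latter, then
\[
W\simeq F\times_{\rho uF}\rho Q .
\]
Represent $Q$ by a complex of free modules, and let $P$ be the derived completion of its subcomplex of terms in degrees $\le0$. Then $Q/P\in\D(A)_{\ge1}$. Moreover, $P\in\cF_A$: the part in degrees $\le-n$ is covered by (F2), and the finitely many remaining terms by (F1) and (F3).

Now put $W'=F\times_{\rho uF}\rho P$. This is an extension of $F\oplus\rho P$ by $\Sigma^{-1}\rho uF$, so $W'\in\cF$ by \eqref{eq:S}. Finally, $W/W'\simeq\rho(Q/P)\in\cC_{\ge1}$.
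\end{proof}

\begin{prop}\label{prop:resolve}
Every object of $\cC$ is resolvable.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(4), (F2), and (R1), it suffices to treat $W\in\Sigma^n\cF$. Apply Lemma \ref{lem:key} inductively to the fiber sequences
\[
\rho uS^jW\to W/S^{j+1}W\to W/S^jW,
\]
starting from $W/S^0W=0$. This shows that $W/S^nW$ is resolvable. Since $S^nW\in\cF$ by \eqref{eq:S}, we conclude by (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:bounds} gives $\cE=\cF\cap\cH$, and the closure properties follow from (F1). If $X\in\cH$ and $F\to X$ is given by Proposition \ref{prop:resolve}, then $F$ is connective. So $F\in\cE$, and the map is an epimorphism in $\cH$.

Given an exact sequence $0\to X'\to E\to X\to0$ in $\cH$ with $E\in\cE$ and $X\in\Sigma^m\cF$ for some $m\ge1$, we have $X'\in\Sigma^{m-1}\cF$. Since $\cH\subseteq\Sigma^n\cF$, every $n$-th syzygy lies in $\cE$.
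\end{proof}

The last argument also shows that a complex in $\cE$ which is acyclic in $\cH$ has its cycles in $\cE$. By Lemma \ref{lem:real} and the conservativity of $u$, the following conditions on $X\in\Ch(\cE)$ are therefore equivalent: $X$ is acyclic in $\cE$; $X$ is acyclic in $\cH$; $RX=0$; the underlying complex of $X$ is exact.

\subsection{The derived equivalence}

\begin{prop}\label{prop:approx}
Let $X\in\Ch(\cH)$ and let $W\to RX$ be a map in $\cC$. Then there are $E\in\Ch(\cE)$, a chain map $E\to X$, and an equivalence $RE\simeq W$ over $RX$.
\end{prop}

\begin{proof}
Let $G$ be the filtered object corresponding to $X$, and put $P_m=W\times_{RX}G_m$. Then $P_m/P_{m-1}\in\Sigma^m\cH$ and $\colim_mP_m\simeq W$. We construct a map of filtered objects $F\to P$, one square at a time, such that
\[
F_m\in\Sigma^m\cF,\qquad F_m/F_{m-1}\in\cC_{\ge m},\qquad P_m/F_m\in\cC_{\ge m+1}\ \text{ for }m\ge0 .
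\]
Proposition \ref{prop:resolve} provides $F_0\to P_0$.

Suppose that $F_m$ is given and $m\le0$. Put $Q=F_m\times_{P_m}P_{m-1}$, so that $F_m/Q\in\cC_{\ge m}$. By a shift of Proposition \ref{prop:resolve}, there is a map $F_{m-1}\to Q$ with $F_{m-1}\in\Sigma^{m-1}\cF$ and cofiber in $\cC_{\ge m}$. Then $F_m/F_{m-1}\in\cC_{\ge m}$.

Suppose that $F_m$ is given and $m\ge0$. Then $P_{m+1}/F_m\in\cC_{\ge m+1}$. Choose $Y\to P_{m+1}/F_m$ with $Y\in\Sigma^{m+1}\cF$ and cofiber in $\cC_{\ge m+2}$, and note that $Y\in\cC_{\ge m+1}$. Let $F_{m+1}$ be the pullback of $Y$ to $P_{m+1}$. It is an extension of $Y$ by $F_m$ and has the required properties.

By construction, $F_m/F_{m-1}\in\Sigma^m\cF\cap\cC_{\ge m}=\Sigma^m\cE$. Lemma \ref{lem:bounds} gives $\lim_mF_m\in\bigcap_m\cC_{\le m}=0$, and likewise $\colim_mP_m/F_m\in\bigcap_m\cC_{\ge m}=0$. So $F$ corresponds to a complex $E\in\Ch(\cE)$ with $RE\simeq W$, and the composite $F\to P\to G$ gives the chain map.
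\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\mathcal{A}$ be $\cE$ or $\cH$. The functor $R\colon\D(\mathcal{A})\to\cC$ is exact and conservative, so it suffices to show that it is an equivalence on homotopy categories. It is essentially surjective by Proposition \ref{prop:approx} with $X=0$.

Given $f\colon RY\to RX$, apply Proposition \ref{prop:approx} to $(1,f)\colon RY\to R(Y\oplus X)$. We obtain a chain map $(s,g)\colon E\to Y\oplus X$ in which $s$ is a quasi-isomorphism and $f=R(gs^{-1})$. So $R$ is full.

Finally, suppose that $R\phi=0$ for some $\phi\colon Y\to X$. Then $RX\to R(X/Y)$ has a retraction, which lifts by fullness. By conservativity, $X\to X/Y$ is a split monomorphism, so $\phi=0$.
\end{proof}

It remains to identify $\cE$. This is a version of Beck's comonadicity argument.

\begin{lem}\label{lem:ff}
Let $Y\in\cH$, and let $Y'$ be the cokernel of the unit $Y\to\rho H_0uY$. If the units of $Y$ and $Y'$ are monomorphisms, then $\Hom_{\cH}(X,Y)\cong\Hom_{\cL}(UX,UY)$ for all $X\in\cH$.
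\end{lem}

\begin{proof}
The object $Y$ is the kernel of $\rho H_0uY\to\rho H_0uY'$, and $H_0uY'$ is the cokernel of the coaction $\psi_Y$. Hence $\Hom_{\cH}(X,Y)$ consists of the module maps $\phi\colon UX\to UY$ such that $T\phi\circ\psi_X=\psi_Y\phi'$ for some $\phi'$. Applying the counit shows that $\phi'=\phi$.
\end{proof}

For $M\in\cL$, the cobar resolution $TM\to T^2M\to\cdots$ is split exact on underlying modules. Since $U$ is fully faithful on objects of the form $\rho N$, this resolution lifts to a complex
\[
B(M)=(\rho M\to\rho TM\to\rho T^2M\to\cdots)\in\Ch(\cH),
\]
concentrated in degrees $\le0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The statement on acyclicity was shown above. If $Y\in\cE$, then the cofiber $\Sigma SY$ of the unit lies in $\cE$ by \eqref{eq:S}. So Lemma \ref{lem:ff} applies, and $U$ is fully faithful on $\cE$.

Let $M\in\cL$ have underlying module in $\cE_A$. Then $B(M)\in\Ch(\cE)$, and $X=RB(M)$ satisfies $uX\simeq M$ by Lemma \ref{lem:real}. Thus $X\in\cE$. The projection $B(M)\to\rho M$ induces a map of comodules $UX\to TM$, which on underlying modules is $\psi_M$. As $T\psi_M$ is split injective, the coactions on $UX$ and $M$ agree.
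\end{proof}

\subsection{Consequences}
For comodules, the ordinary homology of $\Lambda_\Psi M$ is not given by derived functors of completion \cite[Sec.~2.3]{bhv}. With the new $t$-structure, the theorem of Greenlees and May holds again.

\begin{cor}\label{cor:gm}
Let $I$ be weakly proregular, and let $F_\bullet\to M$ be a resolution of a comodule by comodules that are flat over $A$. Then $\pi_s\Lambda_\Psi M$ is the $s$-th homology in $\wComod$ of the termwise $I$-adic completion $\widehat F_\bullet$. It vanishes unless $0\le s\le n$.
\end{cor}

\begin{proof}
Use Example \ref{ex:tame}. Each $\Lambda_\Psi F_m$ lies in $\cE$ and corresponds to $\widehat F_m$. Applying $\Lambda_\Psi$ to the filtration of $F_\bullet$ by degree gives $\Lambda_\Psi M\simeq R\widehat F_\bullet$. Finally, $\Lambda_\Psi M\in\Sigma^n\cF\subseteq\cC_{\le n}$ by (F2).
\end{proof}

Such resolutions exist when $(A,\Psi)$ is Adams, since dualizable comodules then generate $\Comod_\Psi$ \cite[Sec.~1.4]{hovey}.

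\begin{rem}
By Example \ref{ex:weak}, the equivalence $\D(\wComod)\simeq\Dcmpl(\Psi)$ holds as soon as the modules $\Psi^{\boxtimes j}\boxtimes P$, for $P$ free, have no higher local homology. For $\Psi=A$ this is also necessary, as is known from Positselski's work; see \cite{prem}. Indeed, if $R$ is an equivalence, then $\Lambda P$ receives a map from some $Y\in\LM$ that is surjective on $H_0$. Any such map splits, so $\Lambda P$ is concentrated in degree $0$.
\end{rem}

The proof does not need an ambient uncompleted Hopf algebroid. For a complete Hopf algebroid \cite{dev} with $\Psi$ flat, the functor $\Psi\boxtimes-$ is an exact colimit-preserving comonad on torsion modules. We again write $\tComod$ for its Grothendieck category of coalgebras.

\begin{thm}\label{thm:formal}
Let $(A,\Psi)$ be a complete Hopf algebroid with respect to a weakly proregular ideal $I$, with $\Psi$ flat over $A$. Then $\cC=\D(\tComod)$ has a $t$-structure whose connective objects are the $X$ with $\Lambda\epsilon_*X$ connective. It is equivalent to the derived category of the heart, and to the derived category of the exact category of uniformly tame comodules.
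\end{thm}

\begin{proof}
Identify the derived category of torsion modules with $\Dtors(A)$. Then $u=\Lambda\epsilon_*$ has right adjoint $\rho=\Psi\boxtimes\Gamma(-)$, and the $t$-structure exists as before. Formula \eqref{eq:bc} still holds, so $u\rho\simeq\Lambda(\Psi\boxtimes-)$. The proof of Lemma \ref{lem:basic} goes through with $\D(\Psi)$ replaced by $\cC$ with its standard $t$-structure, and with $\Gamma_\Psi$ and $\Lambda_\Psi$ replaced by the identity. The proof of Theorem \ref{thm:main} used nothing else about $\cC$. On uniformly tame modules, $T$ is the completed comonad $\Psi\mathbin{\widehat\boxtimes}-$, as one checks modulo each $I^k$.
\end{proof}

For example, a finite affine open cover $\{V_i\}$ of a semi-separated Noetherian formal scheme gives such a Hopf algebroid, with $A=\prod\mathcal{O}(V_i)$ and $\Psi=\prod\mathcal{O}(V_i\cap V_j)$. Its torsion comodules are the quasi-coherent torsion sheaves.

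\section{$L$-complete comodules}\label{sec:L}

In this section we prove Theorem \ref{thm:c}. We assume that $I$ is weakly proregular, and use the admissible class of Example \ref{ex:tame} unless stated otherwise. We regard $\cE$ as a full subcategory of both $\cH$ and $\cL$.

\subsection{The abelian case}

\begin{thm}\label{thm:abelian}
Suppose either that $T$ is exact, or that $(A,\Psi)$ is Adams and $\cL$ is abelian. Then $U\colon\wComod\to\cL$ is an equivalence. In particular, $\D(\cL)\simeq\Dcmpl(\Psi)$.
\end{thm}

Assume these hypotheses for the rest of the subsection. If $T$ is exact, then $\cL$ is abelian with exact forgetful functor, so $\cL$ is abelian in both cases. The forgetful functor is faithful and creates cokernels. Hence a complex whose underlying complex is exact is also exact in $\cL$. We need a partial converse.

\begin{lem}\label{lem:reflect}
If $E\in\Ch(\cE)$ is exact in $\cL$ in negative degrees, then so is its underlying complex of modules.
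\end{lem}

\begin{proof}
This is clear if $T$ is exact, so assume that $(A,\Psi)$ is Adams. Choose a dualizable comodule $G$ and a map $G\to A$ with image $I$ \cite[Sec.~1.4]{hovey}. Let $K=\bigwedge^\bullet G$ be its Koszul complex. Tensoring with a dualizable comodule preserves $\cE$, and is exact on $\cL$ because it has adjoints on both sides. So $E'=K\boxtimes E\in\Ch(\cE)$ is exact in $\cL$ in negative degrees.

The homology modules $H_i$ of the underlying complex of $E'$ are killed by $I$, and hence are uniformly tame. Put $C_i=\coker(E'_{i+1}\to E'_i)\in\cL$. There are exact sequences of modules
\[
0\to H_i\to C_i\to E'_{i-1}\to C_{i-1}\to0 .
\]
All $C_i$ lie in $\Sigma^n\cF_A$ by (F2). If they all lie in $\Sigma^m\cF_A$ with $m\ge1$, these sequences show that they all lie in $\Sigma^{m-1}\cF_A$. Thus $C_i\in\cE$.

Since $\cE$ is closed under kernels of epimorphisms in $\cH$, first $\ker(E'_{i-1}\to C_{i-1})$ and then $H_i$ are subcomodules lying in $\cE$. For $i<0$ the map $C_i\to E'_{i-1}$ is a monomorphism in $\cL$, so $H_i=0$.

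We have shown that $K\otimes E$ is connective in $\D(A)$. Hence so is $A/I\otimes E\simeq A/I\otimes_K(K\otimes E)$. The underlying complex of $E$ is complete, so it is connective too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The functor $U$ is right exact, and exact on $\cE$. By Theorem \ref{thm:main}(1) it has left derived functors $L_sU$, which are computed by $\cE$-resolutions and vanish for $s>n$. The functor $U\rho\colon\LM\to\cL$ is right exact and is a right adjoint, so it is exact. Resolving $N\in\LM$ by completions of free modules, we see that $L_sU(\rho N)=0$ for $s>0$.

We first show that $U$ is essentially surjective. Let $M\in\cL$. Proposition \ref{prop:approx} provides a quasi-isomorphism $E\to B(M)$ with $E\in\Ch(\cE)$. Its cone is an exact complex of $U$-acyclic objects. The cycles of the cone are $U$-acyclic by dimension shifting, so the cone remains exact after applying $U$. Therefore the homology of $E$ in $\cL$ is $M$, concentrated in degree $0$.

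By Lemmas \ref{lem:reflect} and \ref{lem:real}, $E$ is exact in $\cH$ in negative degrees. Its cycles in degrees $\le0$ are then $n$-th syzygies, so they lie in $\cE$ and are also the cycles in $\cL$. Thus $M\cong U(H_0E)$. In particular, every object of $\cL$ is a quotient of an object of $\cE$.

Next we show that $U$ is exact. Let $E_2\to E_1\to E_0$ be a sequence in $\cE$ that is exact in $\cH$. Choose $E'\in\cE$ mapping onto the kernel of $E_1\to E_0$ in $\cL$. The map $E'\to E_1$ is a morphism in $\cH$ that is killed by $E_1\to E_0$. It therefore lifts to $E_2$ after precomposing with an epimorphism $E''\to E'$ of $\cH$ with $E''\in\cE$. As $U$ preserves epimorphisms, the sequence is exact in $\cL$. Hence $L_1U=0$.

Since $U$ is exact and kills no nonzero object, it reflects monomorphisms. It sends every unit $Y\to\rho H_0uY$ to the coaction $\psi_Y$, which is injective. By Lemma \ref{lem:ff}, $U$ is fully faithful.
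\end{proof}

\begin{rem}\label{rem:gm}
The category $\cL$ can be abelian without $T$ being exact. Let $\Psi=A[t^{\pm1}]$ with $t$ grouplike, so that $TM=L_0(\bigoplus_{\Z}M)$. The components $e_j$ of a coaction are orthogonal idempotents, and coassociativity and counitality give $M\cong L_0(\bigoplus_je_jM)$. Thus $\cL\simeq\prod_{\Z}\LM$ is abelian. But countable sums in $\LM$ need not be exact \cite[App.~B]{baker}.
\end{rem}

\subsection{Morava $E$-theory}
Let $E$ be Morava $E$-theory of height $h\ge1$ at the prime $p$. Put $A=E_0=W(\mathbb{F}_{p^h})[[u_1,\dots,u_{h-1}]]$ and $\Psi=E_0E$, and let $I=\m$ be the maximal ideal. The completion of $\Psi$ is the ring $C(\G,A)$ of continuous functions on the extended Morava stabilizer group $\G$ \cite{dev,hovops}. Complete comodules are thereby identified with \emph{Morava modules}: $\m$-adically complete modules $M$ with a semilinear $\G$-action that is discrete on each $M/\m^kM$ \cite{dev}. Example \ref{ex:regular} gives the following.

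\begin{cor}\label{cor:morava}
The category $\Dcmpl(E_0E)$ is the derived category of the exact category of pro-free Morava modules.
\end{cor}

\begin{thm}\label{thm:morava}
The category $\cL$ of $L$-complete $E_0E$-comodules is abelian if and only if $h=1$.
\end{thm}

\begin{proof}
If $h=1$, then $C(\G,\Z_p)$ is pro-free, so $T$ is a completed direct sum. It is exact because
\[
L_1\bigl(\textstyle\bigoplus M\bigr)=\Hom\bigl(\Z/p^\infty,\bigoplus M\bigr)\subseteq\Hom\bigl(\Z/p^\infty,\prod M\bigr)=0
\]
for $M\in\LM$. Now let $h\ge2$ and put $y=u_1$. We construct a monomorphism in $\cL$ that is not a kernel.

\emph{Step 1: a module that receives no maps from comodules.} Choose a neighborhood basis $\G=\G_0\supseteq\G_1\supseteq\cdots$ of open normal subgroups. Let $Z_m=A[\G/\G_m]$ with the diagonal semilinear action, and let $Z=\lim_mZ_m$. We claim that every equivariant linear map from a Morava module to $Z$ is zero.

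For this it suffices to show that $\lim_mZ_m/\m^kZ_m$ has no nonzero element $\mu$ with open stabilizer. For large $m$, the group $\G_m$ fixes $\mu$ and acts trivially on the finite ring $A/\m^k$. For $m'\ge m$, the coefficients of $\mu_{m'}$ are then constant on cosets of $\G_m$, so $\mu_m$ is divisible by $[\G_m:\G_{m'}]$. Since $\G$ has an infinite open pro-$p$ subgroup, this index is eventually divisible by $p^k$. Hence $\mu_m=0$ for all large $m$, which proves the claim.

\emph{Step 2: $Z$ as a module kernel.} Let $P$ be the $\m$-adic completion of $\bigoplus_{m\ge0}(Z_m\oplus Z_m)$. Let $M=C(\G,P)$ be the extended Morava module, with structure
\[
(\gamma F)(g)=F(g\gamma),\qquad (aF)(g)=g(a)F(g).
\]
It is pro-free. Define an equivariant linear injection
\[
\theta\colon Z\to M,\qquad \theta(z)(g)=\bigl(p^m\,gz_m,\ y^m\,gz_m\bigr)_{m\ge0}.
\]
The function $\theta(z)$ is continuous, since modulo $\m^k$ only the terms with $m<k$ contribute.

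Write $F(g)=(a_m(g),b_m(g))_m$ for $F\in M$, and let $\mathrm{pr}\colon Z_{m+1}\to Z_m$ be the projection. Then $F\in\theta(Z)$ if and only if the expressions
\[
g^{-1}\bigl(y^ma_m(g)-p^mb_m(g)\bigr),\qquad g^{-1}a_m(g)-a_m(1),\qquad \mathrm{pr}\,a_{m+1}(1)-p\,a_m(1)
\]
vanish for all $g$ and $m$. Indeed, as $p,y$ is a regular sequence, the vanishing of the first says that $F(g)=(p^mw_m(g),y^mw_m(g))_m$ for unique $w_m(g)\in Z_m$. The second then says that $w_m(g)=gw_m(1)$, and the third that $(w_m(1))_m\in Z$.

Each expression is $A$-linear in $F$ and takes values in a finite free module. So $\theta(Z)$ is the kernel of a linear map $M\to Q$, where $Q$ is a product of copies of $A$. The module $Q$ is flat and complete, hence pro-free. Let $f\colon M\to M'=C(\G,Q)$ be the adjoint map of pro-free Morava modules, which is a morphism in $\cL$. As $\theta(Z)$ is $\G$-stable, the module kernel of $f$ is $\theta(Z)$.

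The morphism $f$ is a monomorphism in $\cL$. Indeed, a map $N\to M$ in $\cL$ factors through the Morava module $\lim_kN/\m^kN$, which is a quotient of $N$. If the map is killed by $f$, then it lands in $\theta(Z)$, and so it vanishes by Step 1.

\emph{Step 3: conclusion.} Let $q\colon M\to M/\m M$ be the projection, and put $V=q(\theta Z)$. This is a subcomodule of $M/\m M$. It is nonzero: if $z$ is the Dirac measure at $1\in\G$, then the $m=0$ component of $\theta(z)(1)$ is $(1,1)$.

The morphism $(f,q)\colon M\to M'\oplus M/\m M$ is a monomorphism in $\cL$. The inclusion of $0\oplus V$ lands in its set-theoretic image, and is therefore killed by its cokernel. If $\cL$ were abelian, this inclusion would factor through $M$. That is impossible, because $V$ is nonzero and killed by $p$, while $M$ is $p$-torsion free.
\end{proof}

\begin{rem}
For $h\ge2$, there is no $t$-structure on $\Dcmpl(E_0E)$ for which $u$ is $t$-exact. As $u$ is conservative, such a $t$-structure would have the same connective objects as ours. Then $u\rho$ would be $t$-exact, so $T$ would be exact and $\cL$ abelian.
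\end{rem}

\end{document}
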